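\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\def\E{\mathbb E}\def\P{\mathbb P}\def\R{\mathbb R}
\def\cA{\mathcal A}\def\cN{\mathcal N}
\def\a{\alpha}\def\g{\gamma}\def\s{\sigma}\def\eps{\varepsilon}
\def\e{\mathbf e}\def\wh{\widehat}

\begin{document}
\title[Tails of triangular stochastic recurrence equations]{Tails of stochastic recurrence equations with triangular matrices in arbitrary dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the tails of the stationary solution $W$ of a stochastic recurrence equation with real triangular $d\times d$ matrices under Kesten--Goldie conditions. Any number of diagonal entries may share the smallest tail index $\a$. If $\a\ge2$, or if a variance condition holds, then $W$ is jointly regularly varying and its tails are asymptotic to $cx^{-\a}(\log x)^\beta$ with $c>0$. The exponent $\beta$ is read off from the algebra generated by the matrices. For nonnegative coefficients $\a\ge1$ suffices, and the coordinates are regularly varying for every $\a$. Both thresholds are sharp: below them an iterated logarithm can occur in dimension three.

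\smallskip\noindent{\it Key words.} Stochastic recurrence equation, regular variation, Kesten's theorem, triangular matrix.
\end{abstract}
\subjclass[2020]{Primary 60H25, 60G70; Secondary 60B15}
\maketitle

\section{Introduction}
Let $(A_t,B_t)$ be i.i.d.\ copies of a pair $(A,B)$ consisting of a real $d\times d$ matrix and a vector. If $A$ contracts on average, the stochastic recurrence equation (SRE)
\begin{equation}\label{sre}
W_t=A_tW_{t-1}+B_t
\end{equation}
has a unique stationary law. Let $W$ have this law. By Kesten \cite{K}, Goldie \cite{G} and Guivarc'h and Le Page \cite{GL}, $W$ has a pure power tail when $A$ acts irreducibly in a suitable sense; see \cite{BDM} for a survey. Diagonal matrices were treated in \cite{MW,D}. Triangular matrices, which occur in multivariate GARCH and BEKK models, allow the coordinates to interact in one direction only.

Suppose that $A$ is upper triangular and $\E|A_{ii}|^{\a_i}=1$. For nonnegative coefficients and pairwise different $\a_i$, pure power tails were obtained in \cite{DMS} for $d=2$, and by Matsui and \'Swi\k{a}tkowski \cite{MS} for all $d$. Equal indices produce logarithms. Damek and Zienkiewicz \cite{DZ} discovered this for $d=2$ and $A_{11}=A_{22}>0$. Damek and Matsui \cite{DM} treated real $2\times2$ matrices and found the factors $\log x$, $(\log x)^{\a/2}$ and $(\log x)^\a$. For $d>2$ and equal indices we know only of bounds with unmatched logarithms, quoted in \cite[Section 1]{DM}. It is conjectured in \cite[Section 1.2]{MS} that the coordinates are still regularly varying, and the slowly varying factors are asked for. Two more questions are left open in \cite{DM}: positivity of the tail constant for signed coefficients, and joint regular variation.

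We answer these questions in every dimension. Let $\a$ be the smallest index. Theorem \ref{T1} gives joint regular variation and the limits
\begin{equation}\label{goal}
\lim_{x\to\infty}x^\a(\log x)^{-\beta(u)}\,\P(\pm\langle u,W\rangle>x)=c_\pm(u),\qquad c_+(u)+c_-(u)>0,
\end{equation}
with an explicit $\beta(u)$ that accounts for all cancellations. For $\a<2$ it requires a variance condition, which in dimension two is the one in \cite{DM}. Theorem \ref{T2} proves the conjecture of \cite{MS}, under the assumptions stated below, and expresses $\beta$ by a graph. One might expect \eqref{goal} for all bounded triangular matrices. Theorem \ref{T3} disproves this for every $\a<2$.

From \cite{DZ,DM} we take the change of measure and the idea that the logarithm measures the growth of the $\a$-th moment of matrix products. Asymptotic independence of coordinates with different multipliers goes back to \cite{MW,D}. Our weights $1/2$ and $1$ correspond to the weight filtration in the central limit theorem on nilpotent groups \cite{BB}. Longest chains govern polynomial corrections also in Rothblum's theorem \cite{R} and in Markov-modulated growth \cite{BT}.

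Section \ref{S2} describes the model and Section \ref{S3} states the results. Sections \ref{S4} and \ref{S5} contain the proofs. Section \ref{S6} proves a lemma on bounded matrix coefficients, which is used for positivity.

Throughout, $\|\cdot\|$ is the Hilbert--Schmidt norm and $\e_i$ is the $i$-th unit vector. The constants $C,c,\theta>0$ and $\lambda\in(0,1)$ may change from line to line. We write $f\asymp g$ if $cg\le f\le Cg$.

\section{Triangular stochastic recurrence equations}\label{S2}
\subsection{The model}
Let $A$ be upper triangular and let $\a>0$. An index $i$ is \emph{critical} if $\E|A_{ii}|^\a=1$. Two critical indices belong to the same \emph{class} if $|A_{ii}|=|A_{jj}|$ a.s. The \emph{window} of a class is the smallest interval of indices containing it. For a class $a$ put $a(X)=|X_{ii}|$, $i=\min a$. Under $\P_a$ the pairs $(A_n,B_n)$ are i.i.d.\ with law $a(A)^\a d\P$. Put $\rho_a=\E_a\log a(A)$.

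\medskip\noindent{\bf Assumptions.}
\begin{itemize}
\item[{[A1]}] $\max_i\E|A_{ii}|^\a=1$, and $\E\|A\|^{\a+\eta}+\E|B|^{\a+\eta}<\infty$ for some $\eta>0$.
\item[{[A2]}] For critical $i$, the law of $\log|A_{ii}|$ given $A_{ii}\ne0$ is non-arithmetic.
\item[{[A3]}] If a class $a$ has more than one index, then $a(A)\neq0$ a.s.
\item[{[A4]}] No proper affine subspace is a.s.\ invariant under $v\mapsto Av+B$.
\item[{[V$_\kappa$]}] Either $\a\ge\kappa$, or the following holds for every class $a$ with more than one index and all $k,l$ in its window:
\[
\E_a|A_{kl}/a(A)|^\kappa<\infty,\qquad \E_a|A_{kk}/a(A)|^\kappa<1\ \text{ if $k$ is not critical}.
\]
\end{itemize}
We use $\kappa=1,2$. The last condition is empty if $\a\ge\kappa$, and also if the critical diagonal entries have pairwise different moduli.

\subsection{Stationarity}
An entry of a product of $n$ triangular matrices is a sum over $O(n^d)$ paths of indices, each with fewer than $d$ off-diagonal steps. Hence, for i.i.d.\ triangular $X_n$,
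\begin{equation}\label{geo}
\E\|X_1\|^r<\infty,\quad\max_i\E|(X_1)_{ii}|^r<1\quad\Longrightarrow\quad\E\|X_1\cdots X_n\|^r\le C\lambda^n.
\end{equation}
By [A1] and [A2], $\rho_a>0$ and \eqref{geo} applies to $A$ for all $r<\a$. So $W=\sum_{n\ge1}A_1\cdots A_{n-1}B_n$ converges. The equality case of H\"older's inequality gives, for $0<r<\a$,
\begin{equation}\label{hold}
\E|A_{ii}|^{\a-r}|A_{jj}|^r<1\quad\text{unless $i$ and $j$ lie in the same class.}
\end{equation}

\subsection{Decomposition of the state space}\label{dec}
Let $\cA$ be the unital algebra generated by the support of $A$, and let $\cN$ be its ideal of matrices with zero diagonal. The \emph{characters} $\chi$ of $\cA$ are the maps $X\mapsto X_{ii}$. Fix an element of $\cA$ that separates them, and let $p_\chi\in\cA$ be its spectral projections. If $p^0_\chi$ is the coordinate projection onto the indices of $\chi$, then $\sum_\chi p_\chi p_\chi^0$ is unitriangular and conjugates each $p_\chi$ to $p^0_\chi$. This conjugation preserves the assumptions, so we suppose $p_\chi=p_\chi^0$. Put
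\[
p_a=\sum_{\chi\in a}p_\chi,\qquad p=\sum_ap_a,\qquad q=I-p.
\]

Assume [V$_2$]. If $\a\ge2$, let $A^{[a]}=A$. If $\a<2$, let $A^{[a]}=\pi_aA\pi_a$, where $\pi_a$ projects onto $a$ together with the noncritical indices in its window. By triangularity,
\begin{equation}\label{win}
p_aX_1\pi_aX_2\cdots\pi_aX_kp_a=p_aX_1(p_a+q)X_2\cdots(p_a+q)X_kp_a .
\end{equation}
For $\chi\in a$ put
\begin{equation}\label{drift}
M_\chi=\E_a\big[A^{[a]}/\chi(A)\big],\qquad h_\chi=\big(I-(I-p_\chi)M_\chi\big)^{-1}p_\chi,\qquad D_\chi=(M_\chi-I)h_\chi .
\end{equation}
The inverse exists, since the diagonal of $M_\chi$ equals $1$ only at the indices of $\chi$. We have $p_\chi h_\chi=p_\chi$ and $(I-p_\chi)D_\chi=0$. With \eqref{win} this gives $D_\chi\in p_\chi\cN p_\chi$.

A \emph{link} is a matrix of one of the following three types, taken with its \emph{weight}.
\begin{center}\smallskip
\begin{tabular}{l|l|c}
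Type&Matrix&Weight\\\hline
switch&an element of $p_a\cA p_b$, $a\ne b$&$1/\a$\\
fluctuation&an element of $p_a\cN p_a$&$1/2$\\
drift&$D_\chi$&$1$
\end{tabular}\smallskip
\end{center}
Links span $p\cN p$. For $\g\ge0$ let $V_\g$ be the span of the vectors
\[
Xg_1\cdots g_k\,pv,\qquad X\in\cA,\quad v\in\R^d,\quad k\ge0,
\]
where $g_1,\dots,g_k$ are links of total weight at least $\g$. Put $V_{-1/\a}=\R^d$. These are decreasing $\cA$-invariant subspaces. Choose a splitting $\R^d=\bigoplus V^\g$, $\g\in\{-1/\a\}\cup[0,\infty)$, which is invariant under all $p_\chi$ and satisfies $V_\g=\bigoplus_{\g'\ge\g}V^{\g'}$. Let $\delta_T$ act on $V^\g$ as multiplication by $T^{-\g}$.

\section{Main results}\label{S3}
For $u\in\R^d$ not orthogonal to $V_0$, define
\[
\beta(u)=\a\max\{\g\ge0:\ u\not\perp V_\g\}.
\]
This number has the form $j+k\a/2$ with integers $j,k\ge0$.

\begin{theorem}\label{T1}
Assume {\rm[A1]--[A4]} and {\rm[V$_2$]}. There is a nonzero measure $\Lambda$ on $\R^d\setminus\{0\}$, homogeneous of degree $-\a$, such that
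\begin{equation}\label{joint}
x^\a\,\P\big(x^{-1}\delta_{\log x}W\in\cdot\,\big)\to\Lambda\quad\text{vaguely as }x\to\infty.
\end{equation}
If $u\not\perp V_0$, then \eqref{goal} holds. If $u\perp V_0$, then $\langle u,W\rangle$ has a finite moment of some order greater than $\a$.
\end{theorem}

\begin{remark}
(i) Condition [A4] says that $W$ lies in no affine hyperplane; otherwise one restricts \eqref{sre} to the affine hull of its support. The directions $u\perp V_0$ are described by the triangular SRE induced on $\R^d/V_0$, to which the theorem can be applied again with a larger index.

(ii) Let $d=2$ with both indices critical, and suppose that no fixed matrix diagonalizes $A$ a.s. Then $\beta(\e_1)=1$ if there are two classes. If there is one class, then $\beta(\e_1)=\a$ when $A_{11}=A_{22}$ a.s.\ and $\E_a[A_{12}/A_{11}]\ne0$, and $\beta(\e_1)=\a/2$ otherwise. These are the exponents of \cite{DM}. The negative moments and the non-arithmeticity of $\log|A_{11}/A_{22}|$ assumed there for $A_{11}\ne A_{22}$ are not needed for two classes. The case of equal moduli and different signs is new.

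(iii) Let $d=2$, let only the first index be critical, and let $W_2$ be nonconstant. Then $\lim x^\a\P(|W_1|>x)$ is positive unless $W_1$ is a.s.\ an affine function of $W_2$. Under [A1], this answers the question in \cite[Remark 3.2(ii)]{DM}.
\end{remark}

For nonnegative coefficients we keep the original coordinates. Write $k\prec l$ if there is a path $k=i_0<\dots<i_r=l$, $r\ge1$, with $\P(A_{i_{j-1}i_j}>0)>0$ for all $j$. A coordinate $i$ and those with $k\succ i$ form an SRE of their own. So it suffices to describe $W_1$ when $1\prec k$ for all $k>1$. Give a pair $k\prec l$ of critical indices the value $\a$ if they are in the same class, and $1$ otherwise. Let $\beta$ be the largest sum of these values over consecutive pairs of a chain $k_0\prec\dots\prec k_r$ of critical indices, $r\ge0$.

\begin{theorem}\label{T2}
Let $A,B$ be nonnegative and satisfy {\rm[A1]--[A3]}. Suppose that no coordinate of $W$ vanishes a.s.\ and that $1\prec k$ for all $k>1$.
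\begin{itemize}
\item[(a)] $\P(W_1>x)$ is regularly varying with index $-\a$.
\item[(b)] Under {\rm[V$_1$]}, in particular if $\a\ge1$, we have $\P(W_1>x)\sim cx^{-\a}(\log x)^\beta$ with $c>0$.
\end{itemize}
\end{theorem}

The conditions [V$_2$] and [V$_1$] cannot be dropped. Even the strict inequality in them cannot be relaxed.

\begin{theorem}\label{T3}
Let $\kappa\in\{1,2\}$ and $0<\a<\kappa$. There is a finitely supported pair $(A,B)$ with $d=3$, nonnegative if $\kappa=1$, that satisfies {\rm[A1]--[A4]}, satisfies {\rm[V$_\kappa$]} with $\le1$ in place of $<1$, and has
\begin{equation}\label{loglog}
\E|W_1|^{\a-1/T}\asymp T(T\log T)^{\a/\kappa},\qquad T\to\infty.
\end{equation}
Consequently $\P(|W_1|>x)\asymp x^{-\a}(\log x)^\beta$ fails for every $\beta\in\R$.
\end{theorem}

We do not determine the general slowly varying factor when [V$_\kappa$] fails. Nor do we treat the Grey case of \cite{DM}, or the weaker moment assumptions that suffice for distinct indices.

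\section{Proof of Theorem \ref{T1}}\label{S4}
We first find the scaling limit of the matrix products. It gives the moments of $W$ of order just below $\a$, and a renewal argument turns these into tails. Assumption [A4] is used only for positivity.

\subsection{Reductions}\label{red}
Replace $(A,B)$ by $(I,0)$ with probability $1/2$, independently. This halves each $D_\chi$ and preserves the law of $W$, the assumptions and the spaces $V_\g$. So we suppose $\P(A=I,B=0)\ge1/2$. Put
\[
G=\begin{pmatrix}A&B\\0&1\end{pmatrix},\qquad\Pi_{m,n}=G_{m+1}\cdots G_n,\qquad\Pi_n=\Pi_{0,n},\qquad\wh W=\begin{pmatrix}W\\1\end{pmatrix}.
\]
Then $\wh W=\Pi_n\wh W'$, with a copy $\wh W'$ independent of $\Pi_n$. By [A2] the index $d+1$ is a class of its own, denoted $*$, with $\rho_*=0$. From now on $\cA,\cN,p$ and links refer to $G$. The support of $\Pi_n$ spans $\cA$ for large $n$. The element fixed in Section \ref{dec} has a lift separating all characters. Hence, after a translation of $W$, the $p_\chi$ are again coordinate projections. The only new links are the switches in $p_a\cA p_*$. We adjoin $\e_{d+1}$ to $V^{-1/\a}$.

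Let $F_0=\cA$. For $\g>0$ let $F_\g$ be the ideal generated by products of links of total weight at least $\g$. Then $F_\g F_{\g'}\subset F_{\g+\g'}$, and an element of $F_\g$ raises the degree in $\bigoplus V^{\g'}$ by at least $\g$. For $X\in\cA$ and $T\ge1$ write
\[
[X]_T=\delta_TX\delta_T^{-1}=\sum_{\g\ge0}T^{-\g}X^{(\g)},\qquad\|X\|_T=\|[X]_T\|,
\]
where $X^{(\g)}$ raises the degree by exactly $\g$. The norm $\|\cdot\|_T$ is submultiplicative, and
\begin{equation}\label{gain}
\|X\|_T\le CT^{-\g}\|X\|,\qquad X\in F_\g.
\end{equation}
For $\chi\in a$ we extend $a$ to all matrices by $a(x)=|\operatorname{tr}p_\chi x|/\operatorname{tr}p_\chi$, so that $a([X]_T)=a(X)$.

Let $\Delta_{m,n}=\sum_{\chi\text{ critical}}\chi(\Pi_{m,n})p_\chi$ and $\Delta^a_{m,n}=p_a\Delta_{m,n}$. Under $\P_a$ the sign matrices $\s_n=\Delta^a_{0,n}/a(\Pi_n)$ form an aperiodic random walk on a finite group $\Sigma_a$ with unit $p_a$. This group spans the same space as the $p_\chi$, $\chi\in a$. Put
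\[
Z_{m,n}=p\Pi_{m,n}p,\qquad Z_n=Z_{0,n},\qquad K_{m,n}=G_{m+1}qG_{m+2}\cdots qG_n.
\]
By \eqref{geo}, $\E\|K_{0,n}\|^\a\le C\lambda^n$. Splitting paths at their first and last critical index gives
\begin{equation}\label{fl}
\Pi_n=qK_{0,n}q+\sum_{0\le i\le j\le n}L_iZ_{i,j}L'_{j},
\end{equation}
where $L_0=L'_n=I$, and otherwise $L_i=qK_{0,i}$ and $L'_j=K_{j,n}q$.

\begin{proposition}\label{P1}
$\E\|\Pi_n\|_T^\a\le C$ for $n\le T$. Equivalently, $\E\|\Pi_n^{(\g)}\|^\a\le Cn^{\a\g}$ for all $\g$ and $n\ge1$.
\end{proposition}

A finite measure $\mu$ on a unit sphere acts on continuous positively $\a$-homogeneous functions $\phi$. For matrices put $\mu*\mu'(\phi)=\iint\phi(xy)\,d\mu\,d\mu'$; this product is jointly weakly continuous. Let
\[
s=\a-1/T,\qquad\phi_T(x)=\|x\|^{-1/T}\phi(x),
\]
and write $X_T\Rightarrow\mu$ if $\E\phi_T(X_T)\to\mu(\phi)$ for all $\phi$. Every family bounded in $L^\a$ has a convergent subsequence. Since $\phi_T\to\phi$ locally uniformly, this convergence is preserved by linear maps and by products of independent factors.

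\begin{proposition}\label{P2}
There are measures $\mu_t$, $t>0$, such that $[Z_n]_T\Rightarrow\mu_t$ whenever $n/T\to t$. For $\phi\ge0$ the integral $\int\phi(x\e_{d+1})\,d\mu_t(x)$ is nondecreasing in $t$. The span of the supports of the $\mu_t$ contains $g_1^{(\g_1)}\cdots g_k^{(\g_k)}$ for all links $g_i$ with weights $\g_i$.
\end{proposition}

These propositions are proved in Sections \ref{pP1} and \ref{pP2}.

\subsection{The main part}\label{mainpart}
Put $w_T=\delta_T\wh W$.

\begin{lemma}\label{mellin}
We have $\E|w_T|^s\le CT$, and $T^{-1}\E\phi_T(pw_T)$ converges to a limit $\mathsf m(\phi)$. Under {\rm[A4]}, $\mathsf m(|f|^\a)>0$ for each linear form $f$ that is nonzero on some $pV^\g$, $\g\ge0$.
\end{lemma}
\begin{proof}
Interpolation between \eqref{geo} with $r=\a/2$ and Proposition \ref{P1} gives
\[
\E\|\Pi_n(I-p_*)\|_T^s\le C(1+n/T)^Ce^{-cn/T}.
\]
With $N=\lfloor T\rfloor$, we have $\wh W-\Pi_{kN}\e_{d+1}=\sum_{j\ge k}\Pi_{jN}(\Pi_{jN,(j+1)N}-I)\e_{d+1}$. The vectors to which the $\Pi_{jN}$ are applied lie in $\R^d$, and $\delta_T\e_{d+1}=T^{1/\a}\e_{d+1}$. Therefore
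\[
\E|w_T-\delta_T\Pi_{kN}\e_{d+1}|^s\le CTe^{-ck}.
\]
Since $p\delta_T\Pi_n\e_{d+1}=T^{1/\a}[Z_n]_T\e_{d+1}$, the first two claims follow, with $\mathsf m(\phi)=\lim_{t\to\infty}\int\phi(x\e_{d+1})\,d\mu_t$.

Under [A4], the invariant space $\cA\e_{d+1}$ is all of $\R^{d+1}$. So $pV_\g$ is spanned by vectors $g_1\cdots g_kg\e_{d+1}$, where $g\in p_a\cA p_*$ and $g_1,\dots,g_k$ have total weight at least $\g$. The component of such a vector in $V^\g$ is zero or equals $g_1^{(\g_1)}\cdots g_k^{(\g_k)}g^{(1/\a)}\e_{d+1}$. Positivity now follows from Proposition \ref{P2}.
\end{proof}

\noindent{\bf Step 1. Comparison with a scalar walk.}
Let $\ell(T)=e^{\a T}\P(|w_T|>e^T)$ and $\bar\ell(T)=\sup_{[T/4,4T]}\ell$. Markov's inequality gives $\P(|w_T|>y)\le CTy^{-s}$, so $\ell(T)\le CT$. If $Y\ge0$ is independent of $w_T$ and $\E Y^{\a+\eta}\le e^{\eta T/4}$, then, uniformly in $Y$,
\begin{equation}\label{breiman}
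e^{\a T}\P(Y|w_T|>e^T)\le C\bar\ell(T)\,\E Y^\a+o(1).
\end{equation}
Indeed, on $\{e^{-T}\le Y\le e^{T/2}\}$ we use that $\delta_t\delta_T^{-1}$ is bounded for $t\asymp T$. The complement contributes at most $CT\,\E[Y^s;Y\notin[e^{-T},e^{T/2}]]=o(1)$.

For a critical $\chi$, the matrix $p_\chi(G-\chi(G))Xp$ is a sum of links whenever $X\in\cA$. Hence $pG^{(0)}=\Delta_{0,1}$ for $G=G_1$. It follows that $\Pi^{(0)}_mq=(qK_{0,m}q)^{(0)}$ and
\[
\Pi^{(0)}_{m+k}=\Pi_m^{(0)}\Delta_{m,m+k}+(qK_{0,m}q)^{(0)}\Pi^{(0)}_{m,m+k}.
\]
Fix $m$ and a small $\eps>0$. Let $N=\lfloor\eps T\rfloor$ and $m\le k<N$. By Proposition \ref{P1},
\begin{equation}\label{approx}
\E\big\|[\Pi_{m+k}]_T-\Pi_m^{(0)}\Delta_{m,m+k}\big\|^\a\le C(\eps^\theta+\lambda^m).
\end{equation}
By \eqref{hold}, $\E\min(a(\Pi_k),b(\Pi_k))^\a\le\lambda^k$ for $a\ne b$. So all the matrices $\Pi_m^{(0)}\Delta^a_{m,m+k}$, except the one with the largest $a(\Pi_{m,m+k})$, have total $\a$-th moment at most $C\lambda^m$. For small $\eps$, all these matrices satisfy the moment condition in \eqref{breiman}.

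Let $\psi\ge0$ be Lipschitz, zero near the origin and constant outside a ball. For small $\vartheta>0$,
\[
|\psi(v)-\psi(v')|\le C\vartheta\,\mathbf 1_{\{|v|>c\}}+C\,\mathbf 1_{\{|v-v'|>\vartheta\}}.
\]
Put $\Psi(T)=e^{\a T}\E\psi(e^{-T}w_T)$ and substitute $w_T=[\Pi_{m+k}]_Tw_T'$. Apply \eqref{breiman} and \eqref{approx}, optimize $\vartheta$, and average over $k$. The class $*$ contributes $o(1)$, since $|p_*w_T|=T^{1/\a}$. We obtain
\begin{equation}\label{avg}
\Big|\Psi(T)-\sum_{a\ne*}\frac1{N-m}\sum_{m\le k<N}\E_aH_{\s_k}\big(T-\log a(\Pi_k)\big)\Big|\le C(\eps^\theta+\lambda^m)^\theta\,\bar\ell(T)+o(1).
\end{equation}
Here $C$ does not depend on $\eps$ or $m$, and for $\s\in\Sigma_a$,
\[
H_\s(t)=e^{\a t}\E\psi\big(e^{-t}\Pi_m^{(0)}\s w_T\big),
\]
with $\Pi_m$ independent of $w_T$.

\medskip\noindent{\bf Step 2. The function $\ell$ is bounded.}
Under $\P_a$, the renewal measure of $\log a(\Pi_k)$ is bounded on unit intervals. So $\sum_k\P(a(\Pi_k)>y)\le Cy^{-\a}$ for all $y>0$. The same sum is at most $Cy^{-\a/2}$ by Markov's inequality, and hence at most $Cy^{-s}$. Thus the inner sum in \eqref{avg} is at most $C\E|w_T|^s\le CT$. Choose $\psi\ge\mathbf 1_{\{|v|>1\}}$, $\eps$ small and $m$ large. Then $\ell(T)\le C+\bar\ell(T)/8$ for large $T$. Iterating and using $\ell(T)\le CT$, we see that $\ell$ is bounded at infinity.

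\medskip\noindent{\bf Step 3. Convergence.}
By \eqref{breiman}, $H_\s$ is now bounded on $[3T/4,5T/4]$, uniformly in $T$. It is also uniformly Lipschitz there, because $\partial_t\psi(e^{-t}v)$ is bounded and supported on $|v|\asymp e^t$. Everywhere $H_\s(t)\le CTe^{t/T}$. So the event $|\log a(\Pi_k)|>T/4$, which has exponentially small probability, can be ignored in \eqref{avg}.

At the successive visits of $\s_k$ to $\s$, the values $\log a(\Pi_k)$ form a delayed random walk with mean step $|\Sigma_a|\rho_a$. It is non-arithmetic. Otherwise two independent steps with the same sign matrix would always add up to a point of a fixed lattice, which would make $2\log a(G)$ arithmetic. By the law of large numbers and the elementary renewal theorem, the restriction $k<N$ may be replaced by $0\le\log a(\Pi_k)\le\rho_aN$ at a cost $o(N)$. Blackwell's theorem \cite[Ch.~XI]{F} shows that the average for the class $a$ in \eqref{avg} equals
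\begin{equation}\label{avg2}
\frac1{|\Sigma_a|}\sum_{\s\in\Sigma_a}\frac1{\rho_a\eps}\int_{1-\rho_a\eps}^1H_\s(Ty)\,dy+o(1).
\end{equation}

For $z>0$,
\[
\int_\R e^{-zy}H_\s(Ty)\,dy=T^{-1}\E\Phi_T(pw_T),\qquad\Phi_T(v)=\int_\R e^{(\a-z/T)t}\,\E\psi(e^{-t}\Pi_m^{(0)}\s v)\,dt .
\]
The function $\Phi_T$ is homogeneous of degree $\a-z/T$ and converges uniformly on the sphere. Also $w_T=\delta_zw_{T/z}$. By Lemma \ref{mellin} these Laplace transforms converge. The half-line $y<0$ contributes $O(1/T)$. By the continuity theorem \cite[XIII.1]{F}, the measures $H_\s(Ty)\,dy$ converge vaguely. Their densities are bounded near $1$, so \eqref{avg2} converges.

Letting $\eps\to0$ and $m\to\infty$ in \eqref{avg}, we conclude that $\Psi(T)$ converges. This proves \eqref{joint}. Replacing $\psi$ by $\psi(r\,\cdot)$ multiplies $H_\s$ by $r^\a$ and shifts it by $\log r$. The shift changes \eqref{avg2} by $o(1)$, so $\Lambda$ is homogeneous.

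\medskip\noindent{\bf Step 4. Linear forms.}
Let $u\not\perp V_0$ and $\g=\beta(u)/\a$. The forms $T^{-\g}\langle u,\delta_T^{-1}\cdot\rangle$ converge to the form $f$ that equals $\langle u,\cdot\rangle$ on $V^\g$ and vanishes on the other summands. Taking $T$ with $e^TT^\g=x$, we get the limits in \eqref{goal}, with $c_\pm(u)=\Lambda(\pm f>1)$.

Suppose that both vanish. From $w_T=[G]_Tw_T'$ and \eqref{breiman}, the measure $\Lambda$ equals the expectation of its image under $G^{(0)}$. Hence $f\circ X^{(0)}=0$ $\Lambda$-a.e.\ for every $X\in\cA$. Since $V_\g$ is spanned by $\cA pV_\g$, we can choose $X\in\cA p$ such that $f'=f\circ X^{(0)}$ is nonzero on $pV^\g$. As $f'\circ\delta_T=T^{-\g}f'$, \eqref{joint} gives $\P(|f'(\wh W)|>x)=o(x^{-\a}(\log x)^{\a\g})$. Integration yields $\E|f'(w_T)|^s=o(T)$, contradicting Lemma \ref{mellin}. In particular $\Lambda\ne0$.

Finally, the SRE on $\R^d/V_0$ has no critical index. So \eqref{geo} applies to it with some $r>\a$, which proves the last claim.\qed

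\subsection{Proof of Proposition \ref{P1}}\label{pP1}
By \eqref{fl} it suffices to bound $Z_n$, and we may assume that $T$ is large.

\medskip\noindent{\bf [Case $\a\ge2$]}
Fix a class $a$. Put $x_n=p_a\Pi_n$ and $z_n=\max_{k\le n}\E\|x_kp\|_T^\a$. Fix also a character $\chi$ in a class $b$. Refining the chain $\cN^kp_\chi$, choose a basis $v_1,\dots,v_r$ of $\cN p_\chi$ and put $v_{r+1}=p_\chi$, in such a way that for suitable characters $\chi_i$,
\[
v_i=p_{\chi_i}v_i,\qquad Xv_i-\chi_i(X)v_i\in\operatorname{span}(v_1,\dots,v_{i-1}),\quad X\in\cA.
\]
We claim that
\begin{equation}\label{mixed}
m_{ij}(n):=\E\|x_nv_i\|_T^{\a-2}\|x_nv_j\|_T^2\le Cz_n/T,\qquad i\le r+1,\ j\le r.
\end{equation}
If $\a=2$, only $i=j$ needs to be considered. Suppose first that $\chi_i,\chi_j$ lie in one class. If that class is $b$, then $v_j$ is a fluctuation. Otherwise $v_i$ and $v_j$ are both switches. Either way \eqref{gain} gives \eqref{mixed}.

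In all remaining cases $m_{ij}(0)=0$ and $\E|\chi_i(G)|^{\a-2}\chi_j(G)^2<1$. Expand $x_nG_{n+1}v_i$ and $x_nG_{n+1}v_j$ in the basis, and use $(y+y')^t\le(1+\eps)y^t+C_\eps y'^t$. This gives
\[
m_{ij}(n+1)\le\lambda m_{ij}(n)+C\sum_{k\le i,\ l\le j,\ (k,l)\ne(i,j)}m_{kl}(n).
\]
Induction on $i+j$ proves \eqref{mixed}.

In a Euclidean space,
\[
\|y+y'\|^\a\le\|y\|^\a+\a\|y\|^{\a-2}\langle y,y'\rangle+C(\|y\|+\|y'\|)^{\a-2}\|y'\|^2.
\]
Take $y=\chi(G_{n+1})[x_nh_\chi]_T$ and $y'=[x_n(G_{n+1}-\chi(G_{n+1}))h_\chi]_T$. Since $(G-\chi(G))h_\chi\in\cN p_\chi$, the last term has expectation at most $Cz_n/T$, by \eqref{mixed}. By \eqref{drift}, the middle term has conditional expectation
\[
\a\|x_nh_\chi\|_T^{\a-2}\big\langle[x_nh_\chi]_T,[x_nD_\chi]_T\big\rangle,
\]
and $\|x_nD_\chi\|_T\le C\|x_np\|_T/T$. Moreover $h_\chi-p_\chi\in\cN p_\chi$, so $\E\|x_n(h_\chi-p_\chi)\|_T^\a\le Cz_n/T$. Summing over time and over $\chi$, we get $z_n\le C+CT^{-1}\sum_{k\le n}z_k$. Gronwall's lemma finishes this case.

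\medskip\noindent{\bf [Case $\a<2$]}
Let $\Pi^a_{m,n}$ be the product of the matrices $(p_a+q)G_k(p_a+q)$, $m<k\le n$. We first show that
\begin{equation}\label{noswitch}
\E\|p_a\Pi^a_{0,n}p_a\|_T^\a\le C,\qquad n\le T.
\end{equation}
This is trivial if $a$ has one index. Otherwise repeat the preceding argument under $\P_a$, with exponent $2$, for the matrix $G^{[a]}/a(G)$ and the algebra generated by $\pi_a\cA\pi_a$. By [V$_2$] the only critical class is now $a$. By \eqref{win}, the norm $\|\cdot\|_T$ is applied only to elements of $p_a\cA p_a$. We obtain
\begin{equation}\label{L2}
\E_a\|p_a\Pi^a_{0,n}p_a/a(\Pi_n)\|_T^2\le C,\qquad n\le T.
\end{equation}
With [A3] this gives \eqref{noswitch}. By \eqref{fl}, also $\E\|\Pi^a_{0,n}\|_T^\a\le C$.

Now sort the paths in $Z_n$ by the word $(a_0,\dots,a_j)$ of classes that they visit, where consecutive classes differ. There are finitely many words. For a fixed word, the contribution is the sum of
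\[
Y=p_{a_0}\Pi^{a_0}_{0,s_1}\,(p_{a_0}K_{s_1,t_1}p_{a_1})\,\Pi^{a_1}_{t_1,s_2}\cdots(p_{a_{j-1}}K_{s_j,t_j}p_{a_j})\,\Pi^{a_j}_{t_j,n}p_{a_j}
\]
over $0\le s_1<t_1\le s_2<\dots<t_j\le n$. Since $\a/2\le1$,
\[
\E\Big\|\sum Y\Big\|_T^\a\le\sum_{Y,Y'}\E\|Y\|_T^{\a/2}\|Y'\|_T^{\a/2}.
\]
Cut $(0,n]$ at the break points of both $Y$ and $Y'$. Call a piece \emph{common} if both terms use the same $\Pi^a$ on it. A common piece contributes a bounded factor. Any other piece contributes a geometrically small factor, by \eqref{geo} for tensor products and \eqref{hold}. Each switch contributes $T^{-1/\a}$ by \eqref{gain}. Thus
\begin{equation}\label{overlap}
\E\|Y\|_T^{\a/2}\|Y'\|_T^{\a/2}\le CT^{-j}\lambda^L,
\end{equation}
where $L$ is the total length of the pieces that are not common. Between two common pieces, $Y$ and $Y'$ together make at least two switches. So there are at most $j+1$ common pieces, and at most $C(L+1)^C(n+1)^j$ pairs have a given $L$. Summing \eqref{overlap} completes the proof.\qed

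\subsection{Proof of Proposition \ref{P2}}\label{pP2}
We have $Z_{n+m}-Z_nZ_{n,n+m}=\sum_{i<n<j}Z_i(pK_{i,j}p)Z_{j,n+m}$, and each middle factor is a sum of links. So for $n,m=O(T)$,
\begin{equation}\label{mult}
\E\|Z_{n+m}-Z_nZ_{n,n+m}\|_T^\a\le CT^{-\theta}.
\end{equation}
We describe separately the motion inside a class and the switches.

\begin{lemma}\label{one}
For each class $a$ there is a matrix-valued centered Brownian motion $\mathsf B$, whose law is invariant under conjugation by $\Sigma_a$, with the following properties. Put $D=\sum_{\chi\in a}D_\chi$, and let $Y^a$ solve
\[
dY=Y(D^{(1)}dt+d\mathsf B),\qquad Y_0=p_a.
\]
Let $\s^a$ be independent of $\mathsf B$ and uniform on $\Sigma_a$. Under $\P_a$, as $n/T\to t>0$:
\begin{itemize}
\item[(i)] $[Z_n]_T/a(\Pi_n)$ converges in law to $Y^a_t\s^a$;
\item[(ii)] for $\g\le1/\a$, the variables $\|T^{-\g}(p_a\Pi_np_a)^{(\g)}/a(\Pi_n)\|^\a$ are uniformly integrable;
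\item[(iii)] the values of $p_\chi\mathsf B_1p_{\chi'}$, $\chi,\chi'\in a$, span $\{g^{(1/2)}:g\in p_a\cN p_a\}$.
\end{itemize}
\end{lemma}
\begin{proof}
{\bf Step 1. Negligible parts.} After division by $a(\Pi_n)$, sums over paths avoiding $a$ decay geometrically in $L^r(\P_a)$ for $r<\a$, by \eqref{hold}. Apply \eqref{fl} with $p_a$ in place of $p$. In every block $p_bZ_np_c$ with $(b,c)\neq(a,a)$, each term either avoids $a$ or has a switch as an outer factor. So these blocks are negligible in (i). If $a$ has one index, we are done with $\mathsf B=0$.

Otherwise put
\[
\bar G=G^{[a]}/a(G),\qquad x_n=p_a\bar G_1\cdots\bar G_n,\qquad U_n=x_np_a\s_n.
\]
If $\a\ge2$, then $p_a\Pi_np_a/a(\Pi_n)=U_n\s_n$. If $\a<2$, the difference consists of paths through another class and lies in $F_{2/\a}$. Split these paths at the first excursion from $a$ that meets another class, and take $\a/2<r<\min(1,\a)$. The $r$-th moment of the $T$-norm of the difference is then at most $CT^{1-2r/\a}\to0$. By Proposition \ref{P1} or \eqref{L2}, and because $U_n-p_a\in F_{1/2}$,
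\begin{equation}\label{Ub}
\E_a\|U_n-p_a\|_T^2\le Cn/T,\qquad n\le T.
\end{equation}

{\bf Step 2. A martingale expansion.} Let $h=\sum_{\chi\in a}h_\chi$ and $\zeta=\sum_{\chi\in a}(G^{[a]}/\chi(G)-M_\chi)h_\chi$. The matrix $\zeta$ is centered, square integrable and has zero diagonal. By \eqref{drift},
\[
x_{n+1}h\s_{n+1}-x_nh\s_n=U_nD+x_n\zeta_{n+1}\s_n.
\]
Splitting at the last visit to $a$ gives $x_n=\sum_{k\le n}U_{n-k}\s_{n-k}R_{n,k}$, where $R_{n,0}=p_a$ and $R_{n,k}=p_a\bar G_{n-k+1}(I-p_a)\cdots\bar G_n(I-p_a)$. Hence
\begin{equation}\label{mart}
U_n=p_a+\sum_{j<n}U_jD+\sum_{j<n}\sum_{k\le j}U_{j-k}N_{j,k}+(p_a-x_n\s'_n),
\end{equation}
where $N_{j,k}=\s_{j-k}R_{j,k}\zeta_{j+1}\s_j$ and the boundary term is, by definition,
\[
p_a-x_n\s_n':=p_a(h-p_a)-\sum_{k\le n}U_{n-k}\s_{n-k}R_{n,k}(h-p_a)\s_n.
\]
Both $N_{j,k}$ and $R_{n,k}(h-p_a)$ are fluctuations. For fixed $k$, the $N_{j,k}$ are martingale differences in $j$, and $\|N_{j,k}\|$ is independent of $U_{j-k}$.

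If $\a\ne2$, then $\E_a\|R_{j,k}\|^2\le C\lambda^k$. If $\a=2$, this holds for the part of $R_{j,k}$ that meets no other class. The remaining part decays geometrically in $L^{3/2}$ and produces elements of $F_1$. It does not affect components of degree $1/2$. By the martingale moment inequality in $L^{3/2}$, its contribution to \eqref{mart} has $T$-norm $O(T^{2/3-1})$. In all cases the boundary term has $T$-norm $O(T^{-1/2})$ in $L^{3/2}$.

Put $\xi_j=\sum_{k\le j}N^{(1/2)}_{j,k}$. For $n/T\to\tau\le1$, \eqref{mart} becomes
\begin{equation}\label{euler}
[U_n]_T=p_a+\tau D^{(1)}+T^{-1/2}\sum_{j<n}\xi_j+\mathcal R+o_P(1),
\end{equation}
where
\[
\mathcal R=T^{-1}\sum_{j<n}[U_j-p_a]_TD^{(1)}+T^{-1/2}\sum_{j<n}\sum_{k\le j}[U_{j-k}-p_a]_TN^{(1/2)}_{j,k}.
\]
By \eqref{Ub}, $\E_a\|\mathcal R\|^2\le C\tau^2$ and $\|\E_a\mathcal R\|\le C\tau^{3/2}$.

{\bf Step 3. The limit.} Extend $(G_j,\s_j)$ to negative times, and let $\bar\xi_j=\sum_{k\ge0}N_{j,k}^{(1/2)}$. Then $\sum_{j<n}(\bar\xi_j-\xi_j)$ is bounded in $L^2$. If $\s_0$ is uniform, $(\bar\xi_j)$ is a stationary ergodic martingale difference sequence in $L^2$, invariant in law under conjugation by $\Sigma_a$. The martingale invariance principle \cite[Ch.~4]{HH} yields $\mathsf B$, also conditionally on $\s_0=p_a$. Omitting the last $\lfloor\sqrt n\rfloor$ terms shows that $\s_n$ is asymptotically uniform and independent of $\mathsf B$.

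Cut $(0,n]$ into $l$ blocks of length asymptotic to $\tau T$, with $\tau=t/l$. By \eqref{mult} and Step 1, $[U_n]_T$ is, up to $o_P(1)$, a product of $l$ independent factors \eqref{euler}, each conjugated by the sign matrix at the start of its block. Let $d_i$ be the change in the product of the first $i$ factors when the terms $\mathcal R$ are deleted. Expanding the square and conditioning on the past gives
\[
\E_a\|d_i\|^2\le(1+C\tau)\E_a\|d_{i-1}\|^2+C\tau^2.
\]
So $\E_a\|d_l\|^2\le C\tau$. As $T\to\infty$, the product without the terms $\mathcal R$ converges in law to the Euler scheme for $Y^a$. Letting $l\to\infty$ proves (i).

{\bf Step 4.} The component of degree $1/2$ in \eqref{mart} is
\begin{equation}\label{half}
U_n^{(1/2)}=\sum_{j<n}\bar\xi_j+O_{L^2}(1).
\end{equation}
For $\a>2$, (ii) is trivial, as only $\g=0$ occurs. For $\a<2$ it follows from \eqref{Ub}. For $\a=2$ it follows from \eqref{half}, since the second moments converge to those of the Gaussian limit.

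For (iii), let $f$ be a linear form with $f(x)=f(p_\chi xp_{\chi'})$ and $f(\mathsf B_1)=0$ a.s. Then $f(\bar\xi_j)=0$ a.s. By \eqref{half}, $f((p_a\Pi_np_a)^{(1/2)})/a(\Pi_n)$ is bounded in $L^2(\P_a)$. Apply Lemma \ref{rigid} to $G/a(G)$ under $\P_a$, with exponent $\min(\a,2)/2$. By [A3] this matrix generates $\cA$. We get $f(g^{(1/2)})=0$ for all $g\in p_a\cN p_a$.
\end{proof}

For $a\ne b$ put $S_n^{ab}=(p_a\Pi_np_b)^{(1/\a)}$, and let $S_n=\sum_{a\ne b}S^{ab}_n$.

\begin{lemma}\label{switch}
There is a finite measure $\nu$ such that $n^{-1}\E\phi(S_n)\to\nu(\phi)$ for all $\phi$. Its support spans the same space as the matrices $g^{(1/\a)}$, with $g$ a switch.
\end{lemma}
\begin{proof}
A switch multiplied by another link has weight greater than $1/\a$. Hence
\[
S^{ab}_n=\sum_{0\le i<j\le n}\Delta^a_{0,i}\,(p_aK_{i,j}p_b)^{(1/\a)}\,\Delta^b_{j,n}.
\]
Cut pairs of terms into pieces as for \eqref{overlap}. In each of the following two products there is at most one common piece. So, using Minkowski's inequality in $L^{\a/2}$ if $\a>2$,
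\begin{equation}\label{disj}
\E\big(\|S_n^{ab}\|\,c(\Pi_n)\big)^{\a/2}\le C,\qquad\E\big(\|S_n^{ab}\|\,\|S_n^{a'b'}\|\big)^{\a/2}\le C,
\end{equation}
for every class $c$ and for $(a',b')\ne(a,b)$.

Since $\E\|S_n\|^\a\le Cn$, we may assume that $\phi$ is Lipschitz on the sphere. With $\theta_0=\min(1,\a)/2$,
\begin{equation}\label{phi}
|\phi(x+y)-\phi(x)|\le C\|y\|^{\theta_0}(\|x\|+\|y\|)^{\a-\theta_0}.
\end{equation}
By \eqref{disj}, \eqref{phi} and H\"older's inequality, $\E\phi(S_n)=\sum\E\phi(S_n^{ab})+o(n)$. Next,
\begin{equation}\label{add}
S^{ab}_{n+m}=S^{ab}_n\Delta^b_{n,n+m}+\Delta^a_{0,n}\tilde S^{ab}_m+O_{L^\a}(1),
\end{equation}
where $\tilde S$ is built from $G_{n+1},\dots,G_{n+m}$. By \eqref{disj}, the minimum of the norms of the two main terms is bounded in $L^\a$.

Suppose that $\phi$ is invariant under $\Sigma_a$ on the left and $\Sigma_b$ on the right. Then $u_n=\E\phi(S_n^{ab})$ satisfies $|u_{n+m}-u_n-u_m|\le C(n+m)^{1-\theta}$. Such a sequence has a limit $u_n/n$, by \cite{dBE}. For general $\phi$, remove the first and last $\lfloor\sqrt n\rfloor$ steps by \eqref{add}. They act through almost uniform signs, so up to $o(n)$ they replace $\phi$ by its average over the two groups. Thus $\nu$ exists, and its part on each block is invariant under these groups.

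By this invariance, it suffices for the last claim to consider forms $f(x)=f(p_\chi xp_{\chi'})$, $\chi\in a$, $\chi'\in b$, with $\nu(|f|^\a)=0$. Then $u_n=\E|f(S_n^{ab})|^\a=o(n)$. The scalar version of the preceding estimate gives $u_{2n}\ge2u_n-C(1+u_n)^{1-\theta}$. If one $u_n$ were large enough, $u_{2^kn}$ would grow like $2^k$. So $(u_n)$ is bounded, and Lemma \ref{rigid} gives $f(g^{(1/\a)})=0$ for all $g\in p_a\cA p_b$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{P2}]
Define $r_t(\phi)=\sum_ae^{-\rho_at}\E\phi(Y^a_t\s^a)$ for $t\ge0$. This is a continuous convolution semigroup, and $r_0*\nu*r_0=\nu$.

Let $n/T\to\tau\in(0,1]$, and let $\mu$ be a subsequential limit of $[Z_n]_T$. Test $\mu$ with functions that vanish near $\{a(x)=0\}$, and change the measure to $\P_a$. The factor $a(\Pi_n)^{-1/T}$ has bounded moments of every order and tends to $e^{-\rho_a\tau}$. By Lemma \ref{one}(i),
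\[
\mu=r_\tau+\omega,
\]
where $\omega\ge0$ is carried by the set on which every $a(x)$ vanishes.

Write $x=R(x)+S(x)+E(x)$. Here $R(x)$ consists of the components of degree at most $1/\a$ in the blocks $p_axp_a$, and $S(x)$ consists of the components of degree $1/\a$ in the other blocks. Lemma \ref{one}(ii) and [A3] give $R=0$ $\omega$-a.e. Clearly $S=0$ $r_\tau$-a.e. The remainder has degree greater than $1/\a$, so Proposition \ref{P1} gives $\omega(\|E\|^\a)\le C\tau^{1+\theta}$. Moreover,
\[
\omega(\phi\circ S)=\lim\E\phi_T(T^{-1/\a}S_n)=\tau\nu(\phi)+O(\tau^2).
\]
To see the last equality, note that $\E[\|S_n\|^\a;\|S_n\|>e^{Cn}]\to0$ for large $C$, by [A1]. On $1\le\|T^{-1/\a}S_n\|\le e^{Cn}$, the passage from $\phi$ to $\phi_T$ has relative error $O(\tau)$. On the unit ball the error tends to zero. By \eqref{phi}, $\omega/\tau\to\nu$ weakly as $\tau\to0$, uniformly over the choice of subsequence.

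Now let $n/T\to t$, and cut $(0,n]$ into $l$ almost equal blocks. By \eqref{mult}, every subsequential limit of $[Z_n]_T$ has the form $(r_{t/l}+\omega_1)*\dots*(r_{t/l}+\omega_l)$. Expand this product. The terms with $j$ factors $\omega_i$ form a Riemann sum of mass at most $C_t^{j+1}/j!$. Letting $l\to\infty$, we find that the limit equals
\[
\mu_t=r_t+\sum_{j\ge1}\int_{0<t_1<\dots<t_j<t}r_{t_1}*\nu*r_{t_2-t_1}*\dots*\nu*r_{t-t_j}\,dt_1\cdots dt_j.
\]
This proves convergence.

By \eqref{mult}, $\mu_{t+t'}=\mu_t*\mu_{t'}$. Since $\mu_{t'}$ dominates the unit mass at $p_*$, monotonicity follows. Also, the span $\mathcal S$ of the supports is an algebra. It contains the supports of $r_t$ and of $r_{t}*\nu*r_{t'}$. Letting $t,t'\to0$, we see that it contains the critical $p_\chi$ and the support of $\nu$. It contains the unipotent matrices $Y^a_t$, hence their inverses, and hence $\int_0^1Y^{-1}dY=D^{(1)}+\mathsf B_1$. Taking expectations, it contains $D^{(1)}$ and $\mathsf B_1$ separately. By Lemmas \ref{one}(iii) and \ref{switch}, $\mathcal S$ contains the leading component of every link.
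\end{proof}

\section{Proof of Theorems \ref{T2} and \ref{T3}}\label{S5}
\subsection{Proof of Theorem \ref{T2}}
We again suppose $\P(G=I)\ge1/2$, but use the original coordinates. Extend $\prec$ to $G$. Then $k\prec d+1$ for all $k\le d$. If $k\prec l$ are critical and the pair has value $v\in\{1,\a\}$, then
\begin{equation}\label{low}
\E(\Pi_n)_{kl}^\a\ge cn^v\quad\text{for large }n.
\end{equation}
Indeed, let $k\in a$ and $l\in b$, and put $y_j=a(\Pi_{jd})(\Pi_{jd,(j+1)d})_{kl}\,b(\Pi_{(j+1)d,n})$. Then $(\Pi_n)_{kl}\ge\sum_jy_j$, and $\E y_j^\a$ is a positive constant. If $a=b$, the ratios $y_j/a(\Pi_n)$ are i.i.d.\ and not identically zero under $\P_a$, so the law of large numbers gives \eqref{low}. If $a\ne b$, then $\E\min(y_i,y_j)^\a\le C\lambda^{|i-j|}$. Restrict $j$ to multiples of a large integer and use $\max y_j^\a\ge\sum y_j^\a-\sum_{i<j}\min(y_i,y_j)^\a$.

\medskip\noindent{\bf [Part (b)]}
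For $\a\ge2$, Section \ref{S4} applies as it stands. For $\a<2$, give the fluctuations weight $1$ and discard the drifts. The existence of the limits in Section \ref{S4} used [V$_2$] only through \eqref{L2} and Lemma \ref{one}(i),(ii). We reprove what is needed from them.

After the conjugation of Section \ref{dec} there are still no signs, and
\[
U_n=p_a+\sum_{k\ge1}\ \sum_{J_1<\dots<J_k}N_{J_1}\cdots N_{J_k},\qquad N_{(i,j]}=\frac{p_aK_{i,j}p_a}{a(\Pi_{i,j})}-\mathbf 1_{\{j=i+1\}}p_a.
\]
Here the $J_i$ are disjoint subintervals of $(0,n]$, and only $k<d$ contributes. The $N_J$ are fluctuations, independent for disjoint intervals. With $r=\max(1,\a)$, condition [V$_1$] gives $\E_a\|N_J\|^r\le C\lambda^{|J|}$. So $[U_n]_T$ is bounded in $L^r(\P_a)$, which yields \eqref{noswitch}. If we truncate the lengths of the intervals and the sizes of the $N_J$, the variance of $[U_n]_T$ becomes $O(1/T)$. Hence
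\[
[U_n]_T\to p_a\exp\Big(t\sum_{j\ge1}\E_aN_{(0,j]}^{(1)}\Big)\quad\text{in }L^r(\P_a),\qquad n/T\to t.
\]
Together with Step 1 of Lemma \ref{one}, this gives its parts (i) and (ii).

Every matrix in $\cA$, and the conjugating matrix of Section \ref{dec}, has a zero in position $(k,l)$ unless $k=l$ or $k\prec l$. So a nonzero product of links determines a chain of critical indices, and $V_\g=0$ for $\a\g>\beta$. Therefore $c=\lim x^\a(\log x)^{-\beta}\P(W_1>x)$ exists and is finite.

Multiply the bounds \eqref{low} along an optimal chain extended by $d+1$, using consecutive time blocks. This gives $\E(\Pi_n)^\a_{1,d+1}\ge c'n^{\beta+1}$ for infinitely many $n$, with $c'>0$. On the other hand, $(\Pi_n)_{1,d+1}\le W_1$. By [A1], the left side is thus at most $\E\min(W_1,e^{Cn})^\a+o(1)$. This would be $o(n^{\beta+1})$ if $c=0$. Hence $c>0$.

\medskip\noindent{\bf [Part (a)]}
Here $\Pi_n=A_1\cdots A_n$, and $p,q$ are the coordinate projections onto the critical and the other indices. Let $g(t)=e^{\a t}\P(|W|>e^t)$. It grows subexponentially. For critical $k$, stop the products $(\Pi_n)_{kk}$ at first passage; Cram\'er's ruin estimate \cite[XII.5]{F} gives $\liminf g>0$.

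Fix $0<\eps<\min(\a,\eta)$ such that $\E A_{ll}^{\a\pm\eps}<1$ for all noncritical $l$. Put
\[
\bar g(t)=\sup_ye^{-\eps|y-t|}g(y),\qquad\Lambda_t=\bar g(t)^{-1}e^{\a t}\,\P(e^{-t}W\in\cdot\,).
\]
Then $\Lambda_t(|v|>r)\le r^{-\a-\eps}+r^{-\a+\eps}$. By dominated convergence, every vague limit point $\Lambda$ as $t\to\infty$ is invariant: $\Lambda(\psi)=\E\Lambda(\psi\circ\Pi_n)$. By \eqref{geo},
\begin{equation}\label{van}
\E\Lambda(|qK_{0,n}qv|>r)\to0,\qquad r>0.
\end{equation}

We claim that $\Lambda$ is homogeneous. We use Deny's theorem \cite{De}: if $\xi$ is non-arithmetic, every continuous solution $f\ge0$ of $f(t)=\E f(t-\xi)$ is a mixture of exponentials $e^{zt}$ with $\E e^{-z\xi}=1$. For $\xi=\log a(A)$ under $\P_a$, this forces $z=0$ or $z\ge\a$. Hence a measure that obeys the above tail bound and is invariant under multiplication by $a(A)$ is homogeneous of degree $-\a$.

Let $k$ be critical. Suppose inductively that $\Lambda(v_l>r)=c_lr^{-\a}$ for all critical $l\succ k$. Invariance gives $\Lambda(v_k>1)\ge c_l\E(\Pi_n)_{kl}^\a$, so $c_l=0$ by \eqref{low}. By invariance and \eqref{van}, applied to the subsystem $\{l:l\succ k\}$, all its coordinates vanish $\Lambda$-a.e. Thus $(Av)_k=A_{kk}v_k$ a.e., and the marginal of $v_k$ is homogeneous. This completes the induction.

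It follows that the marginal of $pv$ is invariant under the diagonal part of $A$. For $k\in a$ and $l\in b\ne a$,
\[
\Lambda(v_k>r,\,v_l>r)\le C_r\E\min(a(\Pi_n),b(\Pi_n))^\a\to0.
\]
So this marginal splits over the classes, and each part is homogeneous by Deny's theorem. By \eqref{fl}, $\Pi_nv-qK_{0,n}qv$ is a.e.\ a linear function of $pv$. With \eqref{van}, $\Lambda$ is a limit of homogeneous measures, which proves the claim.

Choose $y=y(t)$ with $e^{-\eps|y-t|}g(y)\ge\bar g(t)/2$. Then $y\to\infty$ and $\bar g(y)\le2g(y)$. The claim gives $g(y\pm L)/g(y)\to1$ for fixed $L$. If $e^{\eps L}>2$, maximality forces $|y-t|<L$ for large $t$. Hence every limit point $\Lambda$ is nonzero. Since $1\prec k$ for all $k>1$, invariance gives $\Lambda(v_1>1)>0$. Therefore $\P(W_1>rx)/\P(W_1>x)\to r^{-\a}$.\qed

\subsection{Proof of Theorem \ref{T3}}
Let $a,b$ be positive two-valued variables with non-arithmetic logarithms and $\E a^\a=\E b^\kappa=1$. Let $\varsigma,\varsigma'$ be fair signs if $\kappa=2$, and equal to $1$ if $\kappa=1$. Take these four variables independent, and put
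\[
A=a\begin{pmatrix}1&1&0\\0&b&\varsigma\\0&0&1\end{pmatrix},\qquad B=\varsigma'\e_3.
\]
Since $\E b^\a<1$, the only class is $\{1,3\}$, and $\E_a(A_{22}/a)^\kappa=1$. With $L_0=0$,
\[
L_n=1+b_nL_{n-1},\qquad Q_n=\sum_{j\le n}L_{j-1}\varsigma_j,\qquad W_1=\sum_{n\ge1}a_1\cdots a_nQ_n\varsigma'_{n+1}.
\]
If $\kappa=2$, Khintchine's inequality gives the following relations, uniformly in $s\in[\a/2,\a)$. If $\kappa=1$, they are identities.
\begin{equation}\label{khin}
\E|Q_n|^s\asymp\E\Big(\sum_{j<n}L_j^\kappa\Big)^{s/\kappa},\qquad\E|W_1|^s\asymp\E\Big(\sum_n|a_1\cdots a_nQ_n|^\kappa\Big)^{s/\kappa}.
\end{equation}

We claim that $\E|Q_n|^s\asymp(n\log n)^{s/\kappa}$ for $n\ge2$. By \cite{G}, $\P(L_j^\kappa>y)\le C/y$ uniformly in $j$. Truncate $L_j^\kappa$ at $n$. Jensen's inequality bounds the contribution of the small values by $C(n\log n)^{s/\kappa}$. Subadditivity bounds that of the large ones by $Cn^{s/\kappa}$.

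For the lower bound, restart $L$ from zero every $l=\lfloor c\log n\rfloor$ steps, which decreases it. The block sums of $L_j^\kappa$ are then i.i.d., and are at most $n$ if $c$ is small. Their mean is at least $l^2/2$, since $\E L_j^\kappa\ge1+\E L_{j-1}^\kappa$. So the total has mean at least $cn\log n$ and variance at most $n$ times its mean. Chebyshev's inequality proves the claim.

Let $s=\a-1/T$. Subadditivity in \eqref{khin} gives $\E|W_1|^s\le C\sum_ne^{-cn/T}\E|Q_n|^s$, which is the upper bound in \eqref{loglog}. For the lower bound, keep only the term with $n=n_*$, the first time at which $a_1\cdots a_n$ attains its maximum over $n\ge0$. This time is independent of $(Q_n)$. For $n\le T$, boundedness of $a$ and time reversal give
\[
\E[(a_1\cdots a_n)^s;n_*=n]\ge c\,\P\big(\sup_ka_1\cdots a_k\le1\big)\,\P_a\big(a_1\cdots a_k>1\ \text{for all }k\ge1\big)>0.
\]
Summing over $n\le T$ proves \eqref{loglog}.

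It remains to check [A4]. Suppose that $\langle u,W\rangle$ is constant. The coordinates $W_2,W_3$ have $s$-th moments $O(T)$, so $u_1=0$ by \eqref{loglog}. Comparing the two values of $b$ in \eqref{sre} gives $u_2W_2=0$ a.s., so $u_2=0$. Then $u_3=0$, as $W_3$ is not constant.

Finally, a tail of order $x^{-\a}(\log x)^\beta$ would give $\E|W_1|^s\asymp T^{\beta+1}$ if $\beta>-1$, and $O(\log T)$ otherwise. Both contradict \eqref{loglog}.\qed

\section{On bounded matrix coefficients}\label{S6}
The following lemma uses none of the preceding results.

\begin{lemma}\label{rigid}
Let $G$ be a random triangular matrix with $\P(G=I)>0$ and $\E\|G\|^r<\infty$. Define $\cA$, $\cN$, the classes and $p$ as before, with exponent $r$. If a linear form $f$ on $\cA$ satisfies $\sup_n\E|f(\Pi_n)|^r<\infty$, then $f(p\cN p)=0$.
\end{lemma}
\begin{proof}
For large $k$ the support of $\Pi_k$ spans $\cA$. So $|f'(X)|^r\le C_X\E|f'(\Pi_k)|^r$ for all forms $f'$. Hence the forms satisfying the hypothesis make up a space invariant under left and right multiplication. Its annihilator is an ideal. Passing to the quotient, we may assume $\sup_n\E\|\Pi_n\|^r<\infty$, and we must show that $p\cN p=0$.

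Let $\nu_n(\phi)=\E\phi(\Pi_n)$ for $r$-homogeneous $\phi$. Let $\mu$ be a limit point of the Ces\`aro means of the $\nu_n$. Then $\mu*\nu_k=\nu_k*\mu=\mu*\mu=\mu$. Also $\mu(a^r)=1$, and $\mu((ab)^{r/2})=0$ for $a\ne b$. Let $\mu_a$ be the restriction of $\mu$ to $\{a\ne0\}$, and put $\omega=\mu-\sum\mu_a\ge0$. Multiplicativity of $a$ gives $\mu_a*\mu_a=\mu_a$. Expanding $\mu=\mu^{*n}$, we find
\[
\mu\ge(n-2)\,\mu_a*\omega*\mu_b,\qquad\mu\ge(n-1)\,\mu_a*\mu_b\quad(a\ne b).
\]
So both convolutions vanish. Therefore
\[
\mu_a*\nu_k*\mu_b\le\mu_a*\mu*\mu_b=\mathbf 1_{\{a=b\}}\mu_a.
\]

Regard $\mu_a$ as a probability measure on $\{a=1\}$, with support $\mathsf S_a$. The last display gives $\mathsf S_a\cA\mathsf S_b=0$ for $a\ne b$, and $\mathsf S_a\cA\mathsf S_a\subset\operatorname{span}\mathsf S_a$. No character of $a$ vanishes at a point $x\in\mathsf S_a$, so $p_a\in\cA x\cA$. Thus $p_a\cA p_b=0$ for $a\ne b$.

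By the theorem of Mukherjea and Tserpes \cite{MT}, the support of an idempotent probability measure on a locally compact semigroup contains an idempotent $\iota$ for which $\iota\mathsf S_a\iota$ is a compact group. This group spans $\iota\cA\iota$. That algebra is therefore semisimple, so $\iota\cN\iota=0$. Since $p_a\in\cA\iota\cA$, we get $p_a\cN p_a=0$.
\end{proof}

\noindent{\bf Frequently used symbols.}
\begin{enumerate}
\item $a,b$: classes; $\chi$: a character; $p_\chi,p_a,p,q$: projections (Section \ref{dec}).
\item $M_\chi,h_\chi,D_\chi$: see \eqref{drift}.
\item $V_\g,V^\g,\delta_T$: the filtration, its splitting and the dilation.
\item $G,\Pi_n,Z_n,K_{m,n},\Delta_{m,n},\s_n,F_\g,[X]_T,X^{(\g)}$: see Section \ref{red}.
\item $s=\a-1/T$ and $w_T=\delta_T\wh W$.
\end{enumerate}

\end{document}
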